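\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{restated}[1]
{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1.}]\itshape}
{\end{trivlist}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
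\numberwithin{equation}{section}

\title{Ribbon predecessors of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Hom and Park that every nontrivial ribbon predecessor of a $(p,q)$-cable knot is a $(p,q)$-cable knot. No hypothesis is placed on the companion or on the cabling parameters. Their conjectured genus bound follows, as does the primeness of all such predecessors. The proof uses Blanchfield forms over the maximal locally indicable quotient of the group of the concordance. To define these forms, we show that a finite $2$-complex with vanishing second rational homology has vanishing second $L^2$-Betti number with respect to this quotient.
\end{abstract}

\maketitle

\section{Introduction}

A smooth concordance in $S^3\times[0,1]$ from a knot $J$ to a knot $K$ is \emph{ribbon} if the projection to $[0,1]$ restricts to a Morse function on it without local maxima. When one exists, we write $J\leq K$ and call $J$ a \emph{predecessor} of $K$. This relation is due to Gordon~\cite{Gordon}, and Agol~\cite{Agol} showed that it is a partial order. It is natural to ask which topological features of a knot pass to its predecessors. Being composite does not, since $J\leq J\#R$ for every ribbon knot $R$.

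Hom and Park~\cite[Conjecture~1.1]{HomPark} conjectured that being a cable does. Write $K_{p,q}$ for the $(p,q)$-cable of $K$, with winding number $p$. Using knot Floer homology and signatures, they verified their conjecture for a predecessor of $K_{p,q}$ that is a cable of $K$, a torus knot, or a knot of genus one. They also verified it for many cables of slice knots of zero simplicial volume. For fibered knots, the work of Casson and Gordon~\cite{CG} turns such questions into questions about compressions of the monodromy. This approach was developed by Miyazaki~\cite{Miyazaki} and by Agol and Ren~\cite{AgolRen}.

We prove the conjecture in full.

\begin{theorem}\label{thm:main}
If $p>1$ and a nontrivial knot $J$ satisfies $J\leq K_{p,q}$, then $J=L_{p,q}$ for some knot $L$.
\end{theorem}

Here $L$ may be the unknot, in which case $J$ is the torus knot $T_{p,q}$. We do not prove that $L\leq K$. The only consequence of the ribbon condition that we use is that the exterior of the concordance is built from the exterior of $J$ with $1$- and $2$-handles. The theorem therefore also holds for the strongly homotopy-ribbon concordances of~\cite{AgolRen}.

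Hom and Park showed that nontrivial predecessors of $K_{p,q}$ are prime when $K$ is fibered. They also conjectured a genus bound, which they proved when a certain Floer-theoretic height of $K$ is nonzero. Both statements now hold for all $K$.

\begin{corollary}\label{cor:genus}
In the situation of Theorem~\ref{thm:main}, the knot $J$ is prime, and either $J=T_{p,q}$ or $g(J)\geq p+g(T_{p,q})$. If $J$ is a torus knot, then $J=T_{p,q}$. Moreover, $g(L)\leq g(K)$ and $\Delta_L$ divides $\Delta_K$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses noncommutative Blanchfield forms, in the spirit of Cochran, Orr and Teichner~\cite{COT}. Their solvable coefficient groups are not enough here, because the group of a knot with trivial Alexander polynomial has no noncyclic solvable quotient. We use locally indicable groups instead. The group of $J$ embeds in the maximal locally indicable quotient of the group of the concordance, and the following theorem makes that quotient a usable coefficient group.

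\begin{theorem}\label{thm:acyclic}
Let $X$ be a finite connected $2$-complex with $H_2(X;\Q)=0$, and let $\Gamma$ be the maximal locally indicable quotient of $\pi_1X$. Then $b_2^{(2)}(X;\Gamma)=0$, and the $\Gamma$-cover of $X$ is $\Q$-acyclic.
\end{theorem}

For residually (amenable and locally indicable) coefficient groups, the vanishing of $b_2^{(2)}$ follows from the universality theorem of Jaikin-Zapirain~\cite{Jaikin}. The universality problem for general locally indicable groups is discussed in~\cite{JL}. Our proof combines Howie's tower method~\cite{HowiePairs} with rank functions of the kind studied by Schofield~\cite{Schofield}.

Here is the idea of the rest of the argument. The exterior of $K$ lies in the kernel of a character $\chi$ of order $p$, so its Blanchfield form is unchanged by twisting with $\chi$. We isolate the part of the Blanchfield form on which the cabling slope acts with finite order. The cable space contributes a sawtooth function to the signature of this part. If $J$ is not a cable, a descent argument shows that $J$ can offset the sawtooth only by an integer-valued step function of constant parity. Their sum cannot be invariant under $\chi$.

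\subsection*{Notation and conventions}
All groups are countable and all modules are left modules, unless stated otherwise. Cabling parameters are relatively prime. The exterior of a knot $J$ is $E_J$. A \emph{power} of a group element means a positive power. For a group $G$ and an element $h$, we write $Z_G(h)$ for the subgroup of elements of $G$ that commute with some power of $h$.

\subsection*{Organization}
Section~\ref{sec:division} concerns the division rings of locally indicable groups and ends with the descent result. Theorem~\ref{thm:acyclic} is proved in Section~\ref{sec:acyclic}. Section~\ref{sec:forms} introduces periodic linking forms and their signatures. Section~\ref{sec:cables} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:genus}, using a computation with Alexander polynomials from Appendix~\ref{app}.

\section{Division rings of locally indicable groups}\label{sec:division}

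A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. This class is closed under subgroups and extensions, and it contains free groups and knot groups~\cite{HowieLI}. Its members are exactly the groups with a Conradian left order.

Let $\U(G)$ be the algebra of operators affiliated to the von Neumann algebra of $G$, and let $\D(G)$ be the division closure of $\C G$ in $\U(G)$. We use the following facts for locally indicable $G$.

\begin{enumerate}
\item[(D1)] $\D(G)$ is a division ring, and it computes $L^2$-Betti numbers~\cite{JL}. For $S\leq G$, representatives of distinct cosets of $S$ are linearly independent over $\D(S)\subset\D(G)$. They form a basis if the index is finite. If $G=N\rtimes\langle t\rangle$ with $t$ of infinite order, then $\D(G)$ is the Ore field of the skew Laurent polynomial ring $\D(N)[t^{\pm1}]$.
\item[(D2)] Fix a Conradian left order on $G$, and let $\C((G))$ be the space of formal series with well-ordered support. The left action of $\C G$ on $\C((G))$ extends to $\D(G)$~\cite{Grater}.
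\end{enumerate}
Any $\C G$-linear map between $\D(G)$-modules is $\D(G)$-linear, because the elements that it intertwines form a division subring.

For $x\in\U(G)$, let $\supp x\subset G$ be the Fourier support of the bounded operator $x(1+x^*x)^{-1/2}$, which determines $x$. Then $x\in\U(S)g$ if and only if $\supp x\subset Sg$. For an automorphism $\alpha$ of $G$, let $\Per\alpha$ be the subgroup of elements with finite orbit. Fourier coefficients are square-summable, so
\begin{equation}\label{eq:per}
\alpha(x)=x\quad\Longrightarrow\quad x\in\U(\Per\alpha).
\end{equation}

For a subgroup $H\leq G$, put
\[
G^+=\langle G,e\mid [e,H]=1\rangle,\qquad G^\infty=\langle e^kGe^{-k}: k\in\Z\rangle\leq G^+.
\]
The retraction $G^+\to G$ that kills $e$ has free kernel, since the kernel acts freely on the Bass--Serre tree. Thus $G^+$ is locally indicable. The group $G^\infty$ is the amalgam of the groups $e^kGe^{-k}$ over $H$. Conjugation by $e$ is an automorphism $\tau$ of $G^\infty$, and $\Per\tau=H$.

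\subsection{Rational expressions}
We will twice argue by induction on the complexity of a rational expression. The method is due to Hughes~\cite{Hughes} and to Dicks, Herbera and S\'anchez~\cite{DHS}. We give the version that we need.

An \emph{expression} over $G$ is a finite formal sum of \emph{terms} $\theta_1^{-1}\cdots\theta_k^{-1}\lambda g$. Here $k\geq0$, the $\theta_i$ are previously constructed expressions, $\lambda\in\C^\times$ and $g\in G$. The \emph{complexity} $\cx$ of this term is the ordinal $\prod_i\omega^{\omega^{\cx\theta_i}}$, and that of an expression is the sum over its terms. All sums and products of ordinals are the natural ones. We multiply expressions by distributing and using $g\theta^{-1}=(g\theta g^{-1})^{-1}g$. Complexity is then additive and multiplicative.

Let $\E$ be a division $\C$-algebra with a homomorphism $G\to\E^\times$. An expression is \emph{defined} in $\E$ if every expression inverted in it is defined and has nonzero value. The values of such expressions form the division closure of the image of $\C G$.

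Call an expression \emph{reduced} if its first term has $g=1$ and all expressions inverted in it are reduced. By induction, every nonempty expression can be rewritten as $\xi g$, with $\xi$ reduced and of the same complexity. The rewriting is valid in every $\E$. Let $S(\xi)$ be the subgroup generated by the group elements occurring in $\xi$.

Let $\psi\colon S(\xi)\to\Z$ be a homomorphism and $s$ a central variable. Let $\xi^\psi$ be obtained from $\xi$ by replacing each $g$ with $gs^{\psi(g)}$. If $\xi$ is defined in $\E$, then $\xi^\psi\in\E(s)$ is defined, is regular at $s=1$, and takes the value $\xi$ there.

For $\psi\colon G\to\Z$ and $|\lambda|=1$, the map $g\mapsto\lambda^{\psi(g)}g$ extends to an automorphism of $\D(G)$. So in $\D(G)$, the equality $\xi=0$ implies $\xi^\psi=0$. Hence $x\mapsto x^\psi$ is a well-defined ring homomorphism $\D(G)\to\D(G)(s)$.

\begin{lemma}\label{lem:laurent}
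Let $\xi$ be reduced and defined in both $\E_1$ and $\E_2$, and let $\psi\colon S(\xi)\to\Z$ be nonzero. Suppose that each expression of complexity less than $\cx\xi$ is defined, or zero, in $\E_1$ exactly when it is so in $\E_2$. Then there are expressions $\xi_k$ with $\cx\xi_k<\cx\xi$ such that $\xi^\psi=\sum_k\xi_ks^k$ in both $\E_1((s))$ and $\E_2((s))$.
\end{lemma}

\begin{proof}
Call an expression \emph{homogeneous} if all expressions inverted in it are homogeneous and all its terms have the same $\psi$-degree. In a reduced homogeneous expression, every group element has degree zero. So $\xi$ is not homogeneous.

A homogeneous expression $\theta$ of degree $d$ has the expansion $\theta s^d$. We show by induction that every inhomogeneous constituent of $\xi$ has an expansion whose coefficients have strictly smaller complexity.

Suppose that $\theta$ is inhomogeneous and is inverted in $\xi$. By hypothesis, its first nonzero coefficient $\theta_m$ has the same index in $\E_1$ and $\E_2$. The coefficients of the inverse series are polynomials in $\theta_m^{-1}$ and the $\theta_k$. They have complexity less than $\omega^{\omega^{\cx\theta}}$, because the ordinals below this one are closed under sums and products.

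A coefficient of an inhomogeneous term is a finite sum of products, each less complex than the term. This suffices, as the complexity of a term is a power of $\omega$. Finally, consider an inhomogeneous sum and any $k$. Some term is inhomogeneous or has degree different from $k$, and that term contributes strictly less than its complexity to the $k$th coefficient.
\end{proof}

\begin{lemma}\label{lem:fixed}
If $G$ is locally indicable and $S\leq G$, then $\D(G)\cap\U(S)=\D(S)$. In particular, the elements of $\D(G)$ fixed by an automorphism $\alpha$ of $G$ lie in $\D(\Per\alpha)$.
\end{lemma}

\begin{proof}
Let $x\neq0$ be the value of an expression $\xi$, with $\supp x\subset Sg$. We prove that $x\in\D(S)g$ by induction on $\cx\xi$. We may assume that $\xi$ is reduced and that $g\in\supp x$. We may also replace $G$ by $S(\xi)$ and $S$ by $S\cap S(\xi)$. If $G$ is trivial, we are done. Otherwise, choose a nonzero $\psi\colon G\to\Z$.

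Form $G^+$ with respect to $S$, and set $\psi(e)=0$. The element $y=xg^{-1}\in\U(S)$ commutes with $e$, and hence so do the Laurent coefficients of $y^\psi$. By~\eqref{eq:per}, these coefficients lie in $\U(S)$. By Lemma~\ref{lem:laurent} and induction, they lie in $\D(S)$.

Write $ay^\psi=b$ with $a,b\in\D(G)[s]$ and $a\neq0$. Expand $a$ and $b$ in a basis of $\D(G)$ as a right $\D(S)$-vector space. This gives a relation of the same form with $a,b\in\D(S)[s]$ and $a\neq0$. Since $y^\psi$ is regular at $s=1$, we may cancel factors of $s-1$ until $a(1)\neq0$. Then $y=a(1)^{-1}b(1)\in\D(S)$. The last assertion follows from~\eqref{eq:per}.
\end{proof}

We record one consequence. Let $k\geq1$, and consider a $\tau^k$-invariant subspace of $\D(G^\infty)^n$. Its reduced echelon basis is fixed by $\tau^k$, so the subspace is defined over $\D(H)$.

\subsection{Descent}

\begin{lemma}\label{lem:independent}
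Let $G$ have a Conradian left order, and let $H\leq G$. Suppose that $b_1,\dots,b_n\in\D(G)$ are right linearly independent over $\D(H)$. If $m_i\in\C((H))$ and $\sum b_im_i=0$, then every $m_i$ is zero.
\end{lemma}

\begin{proof}
Order $G^+$ lexicographically, comparing images in $G$ first and using a Conradian order on the free kernel. This order is Conradian. The map $m\mapsto me^{-k}$ from $\C((G))$ to $\C((G^+))$ is defined and $\C G$-linear, hence $\D(G)$-linear. Since $e^{-k}m_i=m_ie^{-k}$, we obtain $\sum_i\tau^k(b_i)m_i=0$ for all $k$.

The left $\D(G^\infty)$-span of the rows $\tau^k(b_1,\dots,b_n)$ is $\tau$-invariant, so it is defined over $\D(H)$. If it were a proper subspace, a nonzero column over $\D(H)$ would annihilate $(b_1,\dots,b_n)$. Thus it is all of $\D(G^\infty)^n$, and the $m_i$ vanish.
\end{proof}

The commutator used in the next proof is modeled on the one in Linnell's rationality criterion for free groups~\cite{LinnellRat}.

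\begin{proposition}\label{prop:descent}
Let $G$ be locally indicable, let $H\leq G$, and let $z\in G$. Suppose that $zx=xy$, where $x\in\GL_n(\D(G))$ and $y\in\GL_n(\D(H))$. Then there are $m\geq1$, an element $h'\in H$ conjugate in $G$ to $z^m$, and a nonzero row $v\in\D(H)^n$ such that $h'v=vy^m$.
\end{proposition}

\begin{proof}
Put $Z^+=Z_{G^+}(z)$. Since $e$ commutes with $y$, the matrix $xex^{-1}$ commutes with $z$. By Lemma~\ref{lem:fixed}, its entries lie in $\D(Z^+)$.

In the Bass--Serre tree of $G^+$, the edge $gH$ runs from $gG$ to $geG$. Let $o$ be the vertex $G$. Fix a Conradian order on $G^+$, and define two coordinate projections of $\C((G^+))$. The first, $\pi$, projects onto the series supported in $H$. The second, $\Phi$, projects onto the series supported on those $g$ for which $o$ is on the terminal side of $gH$. For $\gamma\in G^+$ we have
\[
\gamma\Phi\gamma^{-1}-\Phi=\sum\pm\, g\pi g^{-1},
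\]
where the sum runs over the edges $gH$ between $o$ and $\gamma o$. Hence $\Phi$ commutes with $\D(G)$, and $[e,\Phi]=\pi e$. Therefore
\begin{equation}\label{eq:commutator}
[xex^{-1},\Phi]=x\pi ex^{-1}.
\end{equation}

Let $\mathcal I$ be the set of finite sums of operators $ag\pi b$, where $a\in\D(Z^+)$, $b\in\D(G^+)$, and $g\in G^+$ is such that $g^{-1}z^mg\in H$ for some $m\geq1$. If $\gamma\in Z^+$, then a power of $z$ fixes both $o$ and $\gamma o$, and so fixes the edges between them. Thus $[\gamma,\Phi]\in\mathcal I$. By the Leibniz rule, $[a,\Phi]\in\mathcal I$ for every $a\in\D(Z^+)$. Equation~\eqref{eq:commutator} now shows that the entries of $x\pi$ lie in $\mathcal I$.

Apply these entries to the series $1$, and use Lemma~\ref{lem:independent} for $H\leq G^+$. We find that the entries of $x$ lie in the right $\D(H)$-span of finitely many elements $a_lg_l$ of the above form. We may take these elements to be independent. Choose $m$ so that $z^m$ commutes with each $a_l$ and each $h_l=g_l^{-1}z^mg_l$ lies in $H$.

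Write the first row of $x$ as $\sum_l a_lg_lv_l$, with $v_l\in\D(H)^n$. Then $z^mx=xy^m$ gives $h_lv_l=v_ly^m$ for every $l$, and some $v_l$ is nonzero. The retraction $G^+\to G$ shows that $h_l$ is conjugate to $z^m$ in $G$.
\end{proof}

\section{Towers and \texorpdfstring{$L^2$}{L2}-acyclicity}\label{sec:acyclic}

For a group $G$, let $G_0$ be the union of its finitely generated subgroups with $b_1=0$. Two such subgroups generate a third, so $G_0$ is a normal subgroup, and $H_1(G_0;\Q)=0$.

Suppose that $g_1,\dots,g_k$ generate a subgroup of $G/G_0$ with $b_1=0$. Finitely many relations witness this, and their values lie in a finitely generated subgroup of $G_0$ with $b_1=0$. That subgroup and the $g_i$ together generate a group with $b_1=0$, so $g_i\in G_0$. Thus $G/G_0$ is the maximal locally indicable quotient of $G$.

\subsection{A rank function}
Let $F$ be a finitely generated free group, with finitely many \emph{relators} $r_j$ that are linearly independent in $H_1(F;\Q)$. The main example comes from a finite connected $2$-complex with $H_2=0$ rationally, where $F$ is the fundamental group of the $1$-skeleton.

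Let $\Lambda$ be the completion of $\C F$ at its augmentation ideal. It is a ring of noncommutative power series, in which we may take the elements $r_j-1$ to be some of the variables. A \emph{certificate of type $(a,c)$} for a matrix $M$ over $\Lambda$ is an identity
\[
M=PQ+\sum_{l=1}^c p_l\,(r_{j_l}-1)\,q_l
\]
over $\Lambda$, where $P$ has $a$ columns, each $p_l$ is a column, and each $q_l$ is a row. Certificates push forward along any homomorphism of free groups that sends each relator used to a conjugate of a relator or to $1$.

Let $\rk M$ be the least $a$ occurring in a certificate for $M$. For an integer $\kappa\geq1$, let $\cost_\kappa M$ be the least value of $\kappa a+c$.

\begin{lemma}\label{lem:rank}
Both $f=\rk$ and $f=\cost_\kappa$ satisfy
\[
f\begin{pmatrix}M&0\\ *&M'\end{pmatrix}\geq f(M)+f(M').
\]
There is a homomorphism from $\Lambda$ to a division $\C$-algebra $\E$ such that $\rk M$ is the rank of $M$ over $\E$. It sends each $r_j$ to $1$, and $\rk M$ is at least the rank of the augmentation of $M$.
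\end{lemma}

\begin{proof}
Form a quiver with a vertex $0$ and one further vertex for each $j$. Join $0$ and $j$ by two opposite arrows $a_j,b_j$. Add a loop at $0$ for each variable of $\Lambda$ other than the $r_j-1$. Let $B$ be the completed path algebra, with radical $\mathfrak r$ and indecomposable projective right modules $P_0$ and $P_j$.

Setting $a_jb_j=r_j-1$ identifies $\operatorname{End}P_0$ with $\Lambda$. A certificate is then the same as a factorization of $M$ through $P_0^a\oplus\bigoplus_lP_{j_l}$. The ring $B$ is semiperfect, so each finitely generated projective is uniquely a sum of indecomposable ones.

We claim that the image $I$ of a map between finitely generated projectives is projective. Sorting paths by their last arrow shows that $\mathfrak r$ is a projective left module. Hence $\Tor_2^B(-,B/\mathfrak r)=0$, and so $\Tor_1^B(I,B/\mathfrak r)=0$. The kernel $\Omega$ of a projective cover of $I$ therefore satisfies $\Omega=\Omega\mathfrak r$. Since $\bigcap_k\mathfrak r^k=0$, we get $\Omega=0$.

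Now factor the block matrix through a projective $P$ as $\binom{U_1}{U_2}(V_1\ V_2)$, so that $U_1V_2=0$. By the claim, $P\cong\operatorname{im}U_1\oplus\ker U_1$. The matrix $M=U_1V_1$ factors through the first summand, and $M'=U_2V_2$ factors through the second. This proves the inequality.

Applying the augmentation to a certificate gives the stated lower bound for $\rk$. In particular, $\rk 1=1$. Thus $\rk$ is an integer-valued Sylvester matrix rank function, and by Malcolmson's theorem~\cite{Malcolmson} it is the rank over an epic division $\Lambda$-ring $\E$. Finally, $\rk(r_j-1)=0$.
\end{proof}

\subsection{Lifting certificates}
Vanishing of $H_2(Y,Y';\Q)$ for a pair of $2$-complexes passes to subcomplexes. For finite pairs it also passes to infinite cyclic covers, since a matrix over $\Q[t^{\pm1}]$ is injective if it is injective at $t=1$.

\begin{lemma}\label{lem:lift}
Let $Y$ be a finite connected $2$-complex with $H_2(Y;\Q)=0$. Put $F=\pi_1Y^{(1)}$, and let $\psi\colon F\to\pi_1Y\to\Z$ be surjective. Let $M$ be a matrix over $\C[\ker\psi]$. Then some finite connected subcomplex $Y'$ of the infinite cyclic cover carries $M$, and the value of $\cost_\kappa M$ over $Y'$ is at most its value over $Y$.
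\end{lemma}

\begin{proof}
Choose a basis $t,x_1,\dots,x_k$ of $F$ with $\psi(t)=1$ and $\psi(x_i)=0$. Write $w^{(n)}=t^nwt^{-n}$. Choose $m$ so that $M$ and the relators involve only the $x_i^{(n)}$ with $|n|\leq m$. For large $\ell$, let $F_\ell$ be the free group on the $x_i^{(n)}$ with $0\leq n<\ell$. Give it the relators $r_j^{(n)}$ with $m\leq n<\ell-m$. These are independent, since they belong to distinct cells of the cover.

Define $\varrho\colon F\to\GL_\ell(\C F_\ell)$ as follows. Let $\varrho(x_i)=\diag(x_i^{(0)},\dots,x_i^{(\ell-1)})$. Let $\varrho(t)$ be the companion matrix of $(T-1)^\ell$, so that $\mathbf e_n\varrho(t)=\mathbf e_{n+1}$ for the standard row vectors with $0\leq n<\ell-1$. The augmentation of $\varrho$ is unipotent, so $\varrho$ extends continuously to the completions.

If $w$ involves only the $x_i^{(n')}$ with $|n'|\leq m$, then
\[
\mathbf e_n\varrho(w)=w^{(n)}\mathbf e_n\qquad\text{for }m\leq n<\ell-m.
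\]
Hence $\varrho(r_j)-1$ has a certificate of type $(2m,\ell-2m)$. Also, $\varrho(M)$ has a block diagonal submatrix whose blocks are $\ell-2m$ translates $M^{(n)}$.

Apply $\varrho$ to an optimal certificate for $M$, of type $(a,c)$. Lemma~\ref{lem:rank} gives
\[
(\ell-2m)\min_n\cost_\kappa M^{(n)}\leq\cost_\kappa\varrho(M)\leq(\kappa a+c)\ell+2m\kappa c.
\]
Costs are integers, so for large $\ell$ some $M^{(n)}$ has cost at most $\kappa a+c$. Translate its certificate back by $t^{-n}$. Then push it forward to a finite connected subcomplex of the cover that carries all the generators and relators involved.
\end{proof}

For the rest of this section, $X$ is the complex of a finite presentation, and $H_2(X;\Q)=0$. We put $F=\pi_1X^{(1)}$ and let $\E$ be the division algebra of Lemma~\ref{lem:rank}. A \emph{tower} is a based map $Y\to X$, with $Y$ finite and connected, that is a composite of inclusions of subcomplexes and infinite cyclic covers. It identifies $\pi_1Y^{(1)}$ with a subgroup of $F$.

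\begin{proposition}\label{prop:tower}
Let $S\leq F$ be finitely generated, and let $M$ be a matrix over $\C S$. There is a tower $Y\to X$ with $S\leq\pi_1Y^{(1)}$ such that:
\begin{enumerate}
\item $H^1(Y;\Z)\to H^1(S;\Z)$ is injective;
\item for every $\psi\in H^1(Y;\Z)$, the rank of $M^\psi$ over $\E(s)$ equals $\rk M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a certificate of type $(a,c)$ with $a=\rk M$. Fix $\kappa>c$, and fix edge loops generating $S$. Consider towers to which these loops lift and over which $\cost_\kappa M\leq\kappa a+c$. The identity of $X$ is one.

Any such tower $Y$ can be \emph{trimmed}. Take the union of the lifted loops and the closed $2$-cells used in an optimal certificate, and keep the component $Y'$ of the base point. There is a retraction $Y^{(1)}\to Y'^{(1)}$ that collapses the other components to points. Pushing the certificate forward shows that $Y'$ is again a tower of the kind considered. It has at most $\kappa a+c$ two-cells, so its total size is bounded.

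Suppose that a trimmed tower has a nonzero class in $H^1$ that vanishes on $S$. Apply Lemma~\ref{lem:lift} to a primitive such class, enlarge the result to contain the lifted loops, and trim again. This strictly decreases the subgroup $\pi_1Y^{(1)}\leq F$. Trimmed towers give only finitely many subgroups, so the process stops at a tower $Y$ satisfying (1).

Over $Y$, the matrix $M$ has a certificate of some type $(a',c')$, and $a'\leq a$ because $\kappa>c$. Let $\Lambda_Y$ be the completed ring of $Y$. The map $g\mapsto gs^{\psi(g)}$ extends to a homomorphism $\Lambda_Y\to\Lambda_Y[[s-1]]$ that fixes the relators. Apply it to the certificate, and map the result to $\E[[s-1]]$. The relator terms vanish, so $M^\psi$ has rank at most $a$. Setting $s=1$ gives the opposite inequality.
\end{proof}

\begin{restated}{Theorem~\ref{thm:acyclic}}
Let $X$ be a finite connected $2$-complex with $H_2(X;\Q)=0$, and let $\Gamma$ be the maximal locally indicable quotient of $\pi_1X$. Then $b_2^{(2)}(X;\Gamma)=0$, and the $\Gamma$-cover of $X$ is $\Q$-acyclic.
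\end{restated}

\begin{proof}
We may assume that $X$ is a presentation complex. Put $G=\pi_1X$. Suppose that $g_1,\dots,g_k$ generate a subgroup of $G$ with $b_1=0$. The Fox derivatives of $k$ suitable relations form a matrix that has invertible augmentation and annihilates the column $(g_i-1)$. This matrix is invertible over $\E$, so each $g_i$ maps to $1$. Thus $G\to\E^\times$ factors through $\Gamma=G/G_0$.

We claim that an expression $\xi$ over $\Gamma$ is defined, or zero, in $\E$ exactly when it is so in $\D(\Gamma)$. We induct on $\cx\xi$. We may assume that $\xi$ is reduced, that it is defined in both rings, and that $S(\xi)\neq1$.

Lift $\xi$ to an expression over a finitely generated subgroup $S\leq F$ that maps onto $S(\xi)$. By the usual linearization~\cite[Chapter~4]{Cohn}, there is a square matrix $M_\xi$ over $\C S$ with the following property. In any division algebra where the lift is defined, it vanishes if and only if $M_\xi$ is singular. Choose $w_1,\dots,w_k\in\ker(S\to\Gamma)$ generating the image of this kernel in $H_1(S;\Z)$. Apply Proposition~\ref{prop:tower} to
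\[
M=M_\xi\oplus(w_1-1)\oplus\dots\oplus(w_k-1).
\]

If $H^1(Y;\Z)$ were zero, then $\pi_1Y$ would map into $G_0$, and $S(\xi)$ would be trivial. So there is a class $\psi\in H^1(Y;\Z)$ that is nonzero on $S$. Twisting by $\psi$ cannot lower the rank of any block of $M$, so it preserves the rank of each block. It follows that $\psi(w_i)=0$, and so $\psi$ descends to $S(\xi)$. It also follows that $\xi=0$ in $\E$ if and only if $\xi^\psi=0$ in $\E(s)$.

The same equivalence holds in $\D(\Gamma)$. Lemma~\ref{lem:laurent} and the inductive hypothesis now prove the claim.

By the claim, the division closure of $\C\Gamma$ in $\E$ is isomorphic to $\D(\Gamma)$ over $\C\Gamma$. The cellular boundary map $\partial_2$ of $X$ is injective after augmentation. Hence it is injective over $\E$, and therefore over $\D(\Gamma)$ and over $\Q\Gamma$. Finally, $H_1(X;\Q\Gamma)=H_1(G_0;\Q)=0$.
\end{proof}

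The next lemma is a variant of Howie's theorem on equations over locally indicable groups~\cite{HowiePairs}.

\begin{lemma}\label{lem:inject}
Let $X'\subset X$ be the complex of a subpresentation. Suppose that $H_2(X,X';\Q)=0$ and that $\pi_1X'$ is locally indicable. Then $\pi_1X'\to\Gamma$ is injective.
\end{lemma}

\begin{proof}
Let $w$ be an edge loop in $X'$ that is trivial in $\Gamma$. Apply Proposition~\ref{prop:tower} to $S=\langle w\rangle$ and $M=w-1$. By (2), every class in $H^1(Y;\Z)$ vanishes on $w$. By (1), we then have $b_1(Y)=0$.

Let $Y'\subset Y$ be the preimage of $X'$. Then $H_2(Y,Y';\Q)=0$, and so $H_1(Y';\Q)=0$. The fundamental group of each component of $Y'$ therefore has trivial image in $\pi_1X'$. One of these components contains the lift of $w$.
\end{proof}

\section{Periodic linking forms}\label{sec:forms}

Fix a locally indicable group $\Gamma$ and a nonzero homomorphism $\phi\colon\Gamma\to\Z$, with kernel $N$. For $S\leq\Gamma$ with $\phi(S)\neq0$, put
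\[
\K_S=\D(S\cap N),\qquad R_S=\K_S[t^{\pm1}]\subset\D(S),
\]
where $t\in S$ maps to the positive generator of $\phi(S)$. The skew Laurent polynomial ring $R_S$ is a principal ideal domain with involution, and its field of fractions is $\D(S)$. If $S\leq S'$, then $R_{S'}$ is free over $R_S$ on both sides.

A \emph{linking form} is a nonsingular hermitian form with values in $\D(S)/R_S$ on an $R_S$-module of finite length. Let $W(S)$ be the Witt group of linking forms. By d\'evissage~\cite{QSS}, it is the direct sum, over the self-dual simple modules $A$, of the Witt groups of forms on the modules $A^n$.

Extension of scalars gives \emph{induction} maps $W(S)\to W(S')$. Conjugating a class by an element of $S'$ does not change its image in $W(S')$. A unitary character $\chi$ of $S$ gives an automorphism $g\mapsto\chi(g)g$ of $R_S$, and hence an automorphism $w\mapsto w^\chi$ of $W(S)$. This automorphism fixes every class induced from $\ker\chi$.

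Let $V$ be a compact oriented $3$-manifold with a map to $BS$. If $H_*(V;\D(S))=0$ and $H_*(\partial V;R_S)=0$, then the Blanchfield form on $H_1(V;R_S)$ defines a class $\Bl(V)\in W(S)$; see~\cite{COT,Powell}. This class is compatible with induction, and it is additive under gluing along $R_S$-acyclic tori. A torus is $R_S$-acyclic if the image of its fundamental group contains some $g\neq1$ in $N$, since $g-1$ is then a unit.

If $V=\partial X$ over $BS$ and $H_*(X;\D(S))=0$, then $\Bl(V)=0$. Indeed, duality shows that the kernel of $H_1(V;R_S)\to H_1(X;R_S)$ is its own orthogonal complement.

\subsection{Periodic modules}
Fix $h\in\Gamma$ with $\phi(h)>0$, and suppose that $S$ contains a power of $h$. Call an $R_S$-module \emph{$h$-periodic} if it is a quotient of $(R_S/R_S(z-1))^n$ for some $n$ and some power $z\in S$ of $h$.

Let $\phi(z)=a\phi(t)$. As a module over $\K_S[z^{\pm1}]$, we have
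\begin{equation}\label{eq:lines}
R_S/R_S(z-1)=\bigoplus_{0\leq j<a}\K_St^j,
\end{equation}
where $z$ acts on the right-hand side by conjugation. Each summand is one-dimensional over $\K_S$, and $R_S$ is a crossed product of $\K_S[z^{\pm1}]$ with $\Z/a$. By Maschke's theorem, periodic modules are semisimple.

A simple module is $h$-periodic exactly when some power of $h$ fixes a nonzero vector in it. Periodicity is preserved by duality and by induction. Let $W^h(S)$ be the summand of $W(S)$ corresponding to the $h$-periodic simple modules.

\begin{lemma}\label{lem:centralizer}
For $Z=Z_S(h)$, induction is an isomorphism $W^h(Z)\to W^h(S)$.
\end{lemma}

\begin{proof}
An element of the right-hand side of~\eqref{eq:lines} that is fixed by a power of $h$ commutes with a power of $z$. By Lemma~\ref{lem:fixed}, applied to its homogeneous components, it lies in $R_Z$. So for any two powers $z,z'\in S$ of $h$, the $z'$-fixed vectors of $R_S/R_S(z-1)$ are those of $R_Z/R_Z(z-1)$.

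These fixed vectors are the homomorphisms from the module defined by $z'$ to the module defined by $z$. Periodic modules are the direct summands of sums of such modules. Induction is therefore an equivalence between the two categories of periodic modules, and it commutes with duality.
\end{proof}

\begin{proposition}\label{prop:periodicpart}
Let $H\leq\Gamma$ with $\phi(H)\neq0$, and put $Z=Z_\Gamma(h)$. For any class induced from $W(H)$, its component in $W^h(\Gamma)$ is a finite sum of classes induced from groups $W^h(Z\cap gHg^{-1})$, where $gHg^{-1}$ contains a power of $h$.
\end{proposition}

\begin{proof}
Let $A$ be a simple $R_H$-module such that $R_\Gamma\otimes A$ has an $h$-periodic composition factor. We show that $A$ is $h'$-periodic for some $h'=g^{-1}h^mg\in H$. The proposition then follows from d\'evissage and Lemma~\ref{lem:centralizer}, applied to $H$ and $h'$.

Put $\Gamma'=\phi^{-1}\phi(H)$. Over $R_{\Gamma'}$, the module $R_\Gamma\otimes A$ is a sum of conjugates of $R_{\Gamma'}\otimes A$. After replacing $\Gamma$ by $\Gamma'$ and $h$ by a conjugate of a power, we may thus assume that $\phi(H)=\phi(\Gamma)$. Choose $t\in H$.

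Form $\Gamma^\infty$ with respect to $H$, and extend $\phi$ by setting $\phi(e)=0$. Put
\[
A^\infty=R_{\Gamma^\infty}\otimes_{R_H}A=\K_{\Gamma^\infty}\otimes_{\K_H}A.
\]
The automorphism $\tau$ acts on $A^\infty$ and permutes its submodules. A submodule that is invariant under a power of $\tau$ is defined over $\K_H$, by Lemma~\ref{lem:fixed} and echelon form. Since $A$ is simple, such a submodule is $0$ or $A^\infty$.

This applies to each isotypic component of the socle, because there are only finitely many. Hence $A^\infty$ is semisimple and isotypic. It has a periodic composition factor, so it is periodic.

By~\eqref{eq:lines}, there is a power $z$ of $h$ and a $\K_{\Gamma^\infty}$-basis of $A^\infty$ whose $i$th vector is fixed by $z_i=t^{j_i}zt^{-j_i}$, for some integers $j_i$. Write this basis as a column $x_0\alpha$, where $\alpha$ is a column formed by a $\K_H$-basis of $A$ and $x_0\in\GL_n(\K_{\Gamma^\infty})$.

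Let $\phi(z)=a\phi(t)$. Write $t^a\alpha=B\alpha$ with $B\in\GL_n(\K_H)$, and put $y=B^{-1}t^a$. Then $y\alpha=\alpha$. The matrices $\diag(z_i)x_0$ and $x_0y$ have entries in $\K_{\Gamma^\infty}t^a$, and both send $\alpha$ to $x_0\alpha$. They are therefore equal. So $x=\diag(t^{-j_i})x_0$ satisfies $zx=xy$.

Proposition~\ref{prop:descent} gives $h'\in H$ and a nonzero row $v$ over $\D(H)$ with $h'v=vy^m$. The element $h'$ is conjugate to $z^m$ in $\Gamma^\infty$, and hence in $\Gamma$ by the retraction. Expand $v$ in $\K_H((t))$. Since $h'$ and $y^m$ are homogeneous of the same degree, each homogeneous component $v'$ of $v$ satisfies the same equation. If $v'\neq0$, then $v'\alpha$ is a nonzero element of $A$ fixed by $h'$.
\end{proof}

\subsection{Signatures}\label{sec:signatures}
Suppose that $\Theta=F\times\langle z\rangle\leq\Gamma$, where $F$ is a nontrivial finitely generated free group and $\phi(z)>0$. The group $\Theta\cap N$ projects isomorphically to a normal subgroup of $F$ with finite cyclic quotient. So (D1) gives $R_\Theta/(z-1)\cong\D(F)$.

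A linking form on a module killed by $z-1$ can be written as $i\beta/(1-z)$, where $\beta$ is a nonsingular hermitian form over $\D(F)$. This identifies the corresponding summand of $W(\Theta)$ with the Witt group of $\D(F)$.

The ring $\D(F)$ is obtained from $\C F$ by universally inverting the full matrices~\cite{Linnell}. Each full matrix is invertible under some finite-dimensional representation of $F$~\cite{Amitsur,Cohn}. Since $U(d)$ is connected and Zariski dense in $\GL_d(\C)$, we obtain the following. Any finite collection of elements of $\D(F)$, and of identities among them, can be evaluated at a generic $\rho\in\Hom(F,U(d))$, provided that $d$ is sufficiently divisible. Here \emph{generic} means outside a proper real algebraic subset.

For a class $w$ represented by $\beta$, let $\sig_w(\rho)$ be the signature of $\rho(\beta)$. For generic $\rho$, this is additive in $w$ and independent of the representative. If $\chi$ is a unitary character of $\Theta$ with $\chi(z)=1$, then $\sig_{w^\chi}(\rho)=\sig_w(\rho\chi)$.

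Define the sawtooth function by $\eta(e^{2\pi ia})=1-2a$ for $0<a<1$, and $\eta(1)=0$. Sums over spectra are taken with multiplicity.

\begin{lemma}\label{lem:signature}
The following hold for generic $\rho$.
\begin{enumerate}
\item If $w$ is induced from $F'\times\langle z\rangle$ with $F'\leq F$, then $\sig_w(\rho)$ depends only on $\rho|_{F'}$.
\item If moreover $F'=\langle\nu\rangle\neq1$, then $\sig_w(\rho)=\sum_{x\in\spec\rho(\nu)}f(x)$. Here $f\colon S^1\to\Z$ is a step function of constant parity, determined by the class over $\langle\nu\rangle\times\langle z\rangle$.
\item Let $\Sigma$ be a compact oriented surface with a map to $BF$ under which every boundary curve is nontrivial. Map $\Sigma\times S^1$ to $B\Theta$ by sending $S^1$ to $z$. Then, up to a universal sign,
\[
\sig_{\Bl(\Sigma\times S^1)}(\rho)=\sum_{\gamma\subset\partial\Sigma}\ \sum_{x\in\spec\rho(\gamma)}\eta(x).
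\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the form $\beta$ has entries in $\D(F')$. In (2), it is a nonsingular hermitian matrix over $\C(\nu)$. We take $f(x)$ to be its signature at $\nu=x$, which is defined away from a finite set and has the parity of the size of the matrix.

For (3), note that $z-1$ is central and is not a zero divisor. Thus $H_1(\Sigma\times S^1;R_\Theta)=H_1(\Sigma;\D(F))$. A class on the right is represented by a $1$-chain $u$ over $R_\Theta$ with $\partial u=(z-1)u_0$. The corresponding cycle in $\Sigma\times S^1$ is $u\times\mathrm{pt}\pm u_0\times S^1$, and $z-1$ times this cycle bounds $\pm u\times S^1$. Intersecting this $2$-chain with a second such cycle shows that $\beta$ is $\pm i$ times the twisted intersection form of $\Sigma$.

At a generic $\rho$, this form specializes to the intersection form on $H_1(\Sigma;\C^d_\rho)$. The stated sum is the signature formula for a flat unitary bundle on a surface with boundary~\cite{Meyer,APS}.
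\end{proof}

\section{Ribbon concordances to cables}\label{sec:cables}

Suppose that $J\leq K_{p,q}$, where $J$ is nontrivial and $p>1$. After taking mirror images, we may assume that $q>0$.

Let $X$ be the exterior of the ribbon concordance. It is a homology circle, and it is obtained from $E_J\times[0,1]$ by attaching $1$- and $2$-handles~\cite{Gordon}. Thus $(X,E_J)$ has the homotopy type of a presentation complex together with a subpresentation. The boundary of $X$ is $E_J\cup E_{K_{p,q}}$, glued so as to match meridians $\mu$ and longitudes $\lambda$.

Let $\Gamma$ be the maximal locally indicable quotient of $\pi_1X$, and let $\phi\colon\Gamma\to\Z$ be the abelianization, with $\phi(\mu)=1$. By Lemma~\ref{lem:inject}, the group $\pi_1E_J$ embeds in $\Gamma$. Since $X$ has Euler characteristic zero, Theorem~\ref{thm:acyclic} gives
\begin{equation}\label{eq:acyclic}
H_*(X;\D(\Gamma))=0.
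\end{equation}
It also shows that the $\Gamma$-cover of $X$ is $\Q$-acyclic. In particular, $\operatorname{cd}_\Q\Gamma\leq2$.

The manifold $E_{K_{p,q}}$ is the union of $E_K$ and a cable space. The regular fiber of the cable space is $h=\mu^{pq}\lambda$, and $\phi(h)=pq>0$. Put
\[
Z=Z_\Gamma(h),\qquad\chi(g)=e^{2\pi i\phi(g)/p}.
\]
Then $\chi(h)=1$, and $\chi$ is trivial on $\pi_1E_K$.

We use a standard consequence of the annulus theorem~\cite{Simon,JS}. Let $J'$ be a nontrivial knot, and let $a$ be a primitive peripheral element other than a meridian. Then $Z_{\pi_1E_{J'}}(a)$ is the peripheral subgroup, unless $J'$ is a $(p',q')$-cable of a possibly trivial knot, with $p'>1$, and $a$ has the integral slope $p'q'$. So at least one of the following holds.
\begin{enumerate}
\item[(A)] $Z\cap\pi_1E_J$ is the peripheral subgroup of $J$.
\item[(B)] $J=L_{p',q'}$, with $L$ nontrivial, $p'>1$ and $p'q'=pq$.
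\item[(C)] $J=T_{p',q'}$, with $p'>1$ and $p'q'=pq$.
\end{enumerate}

In case (A), let $E=E_J$. In case (B), let $E=E_L\subset E_J$. In either case,
\[
\partial X=E\cup V\cup E_K,
\]
where $V$ is one cable space or a union of two. The manifold $V$ is Seifert fibered with regular fiber $h$, which is central in $\pi_1V$.

Put $H=\pi_1E$ and $P=\pi_1\partial E$, regarded as subgroups of $\Gamma$. The element $h$ is primitive in $P$, and
\begin{equation}\label{eq:ZH}
Z\cap H=P.
\end{equation}
In case (B), this holds because $h$ has the nonintegral slope $q'/p'$ on $\partial E_L$.

\begin{lemma}\label{lem:pure}
In cases \textup{(A)} and \textup{(B)}, for every subgroup $S\leq\Gamma$, the map
\[
\bigoplus_{g\in S\backslash\Gamma/H}H_2(S\cap gHg^{-1};\Q)\longrightarrow H_2(S;\Q)
\]
is injective.
\end{lemma}

\begin{proof}
Up to homotopy, $X$ is obtained from $E$ by attaching cells of dimension at most two. In case (B), this uses that the cable space of $J$ has a boundary component disjoint from $E$. So $H_2$ of the preimage of $E$ injects into $H_2$ of any cover of $X$.

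Apply this to the cover determined by $S$. Its rational homology is that of $S$, because the $\Gamma$-cover is $\Q$-acyclic. The components of the preimage of $E$ are aspherical, with fundamental groups $S\cap gHg^{-1}$.
\end{proof}

\begin{proposition}\label{prop:key}
In cases \textup{(A)} and \textup{(B)}, the character $\chi$ is trivial on $P$.
\end{proposition}

\begin{proof}
Write $P=\langle h,\nu\rangle$, and suppose that $\zeta=\chi(\nu)\neq1$.

\emph{Step 1: an identity in $W^h(Z)$.}
By Lemma~\ref{lem:pure} and~\eqref{eq:ZH}, the torus $\partial E$ is nonzero in $H_2(Z;\Q)$. The group $\pi_1V$ maps into $Z$, and $\partial E$ is homologous in $V$ to $\partial E_K$, up to sign. Hence $\pi_1\partial E_K$ injects into $\Gamma$.

Both tori are therefore $R_\Gamma$-acyclic. By~\eqref{eq:acyclic},
\[
\Bl(E)+\Bl(V)+\Bl(E_K)=0\quad\text{in }W(\Gamma).
\]
The last class is induced from $\ker\chi$, so it is $\chi$-invariant. The middle class is induced from $W^h(Z)$, because the central element $h$ acts trivially on the homology of $V$ over the image of $\pi_1V$.

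Apply Proposition~\ref{prop:periodicpart} to $\Bl(E)$, and group the resulting terms by double coset. We obtain classes $w_0,\dots,w_k$, where $w_i$ is induced from $W^h(Z\cap g_iHg_i^{-1})$, the double cosets $Zg_iH$ are distinct, and $g_0=1$. Put
\[
w=\Bl(V)+w_0+\dots+w_k\in W^h(Z).
\]
Its image in $W^h(\Gamma)$ is minus the periodic component of $\Bl(E_K)$. Twisting by $\chi$ preserves periodic components, since $\chi(h)=1$. By Lemma~\ref{lem:centralizer}, we conclude that $w=w^\chi$.

\emph{Step 2: passage to a product subgroup.}
The forms above and the equality $w=w^\chi$ involve only finitely many elements of $Z$. So there is a finitely generated subgroup $Z'\leq Z$, containing the image of $\pi_1V$, over which they are defined and the equality holds. We may arrange that $w_i$ is induced from $S_i=Z'\cap g_iHg_i^{-1}$. Note that $S_0=P$. Choose a power $z$ of $h$ that is central in $Z'$, lies in every $S_i$, and acts trivially on the modules of all these forms.

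We claim that $\nu$ is not in the span of $z$ and the images of $S_1,\dots,S_k$ in $H_1(Z';\Q)$. Suppose that it is, and take the Pontryagin product with the central element $z$. This expresses a generator of $H_2(P;\Q)$, inside $H_2(Z';\Q)$, as a sum of classes from the $H_2(S_i;\Q)$ with $i\geq1$. That contradicts Lemma~\ref{lem:pure}. Hence there is a homomorphism $\psi\colon Z'\to\Z$ with
\[
\psi(\nu)\neq0,\qquad\psi(z)=0,\qquad\psi(S_i)=0\quad(i\geq1).
\]

The map $(\phi,\psi)\colon Z'\to\Z^2$ is injective on $P$. Let $F$ be the preimage of the cyclic group generated by the image of $\nu$. Then $F$ is normal in $Z'$, and $\Theta=F\times\langle z\rangle$ is a normal subgroup of finite index. Moreover, $\Theta\cap P=\langle\nu,z\rangle$.

The group $F$ is finitely generated, and it is free, as in Bieri's theorem on centers~\cite{Bieri}. Indeed, for any $\Q F$-module $A$, the group $H^2(F;A)$ injects into $H^3(F\times\langle z\rangle;A)=0$. A torsion-free group of rational cohomological dimension at most one is free~\cite{Dunwoody}.

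\emph{Step 3: the signature of $w$.}
Restrict scalars to $R_\Theta$, and compose forms with the projection $\D(Z')\to\D(\Theta)$ given by the coset decomposition. This defines a transfer $W(Z')\to W(\Theta)$ that commutes with twisting. It takes $\Bl(V)$ to the Blanchfield class of the cover of $V$ determined by $\Theta$.

The Mackey formula describes the transfer of a class induced from $S_i$. We first transfer it to $S_i\cap\Theta=(S_i\cap F)\times\langle z\rangle$. We then induce the result to $\Theta$ and sum its conjugates by representatives of $Z'/\Theta S_i$.

Write $\sig(\rho)$ for the signature of the transfer of $w$, as in Section~\ref{sec:signatures}. For generic $\rho$, we have
\begin{equation}\label{eq:invariant}
\sig(\rho)=\sig(\rho\chi).
\end{equation}
Let $g$ range over representatives of $Z'/\Theta P$, and put $\nu_g=g\nu g^{-1}\in F$. There are three kinds of contributions to $\sig(\rho)$.

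By Lemma~\ref{lem:signature}(1), the contribution of $w_1,\dots,w_k$ is unchanged when $\rho$ is multiplied by a character that factors through $\psi$.

By Lemma~\ref{lem:signature}(2), the contribution of $w_0$ is $\sum_g\sum_{x\in\spec\rho(\nu_g)}f(x)$. Here $f$ is a single integer-valued step function of constant parity.

Each component of the cover of $V$ is Seifert fibered with regular fiber $z$. Its fundamental group is the product of $\langle z\rangle$ and the preimage of $F$. That preimage is torsion-free, so there are no singular fibers. The cover is therefore $\Sigma\times S^1$, where $\Sigma$ maps to $BF$. The curves of $\partial\Sigma$ over $\partial E$ represent the elements $\nu_g$, or else all represent their inverses. The curves over $\partial E_K$ are nontrivial by Step 1, and they lie in $\ker\chi$. Lemma~\ref{lem:signature}(3) computes the contribution of $V$, and the terms coming from $\partial E_K$ are the same on both sides of~\eqref{eq:invariant}.

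Since $\chi(\nu_g)=\zeta$, equation~\eqref{eq:invariant} becomes
\begin{equation}\label{eq:final}
\sum_g\ \sum_{x\in\spec\rho(\nu_g)}u(x)=\Psi(\rho),
\qquad
u(x)=f(x)-f(\zeta x)\pm\bigl(\eta(x)-\eta(\zeta x)\bigr),
\end{equation}
where $\Psi$ is invariant under multiplication of $\rho$ by characters that factor through $\psi$.

\emph{Step 4: the contradiction.}
Write $\zeta=e^{2\pi ib}$ with $0<b<1$. Away from a finite set, the function $u$ is locally constant and takes values in $\pm2b+2\Z$. In particular, it does not vanish there. Its integral over $S^1$ is zero, so it has points of continuity $x_1,x_2$ with $u(x_1)\neq u(x_2)$.

Since $\psi(\nu)\neq0$, there are unitary characters $\omega_1,\omega_2$ that factor through $\psi$ and satisfy $\omega_j(\nu)=x_j$. Choose $\rho\in\Hom(F,U(d))$ close to the trivial representation, such that~\eqref{eq:final} holds at both $\rho\omega_1$ and $\rho\omega_2$. This is possible because generic representations are dense.

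All eigenvalues of $(\rho\omega_j)(\nu_g)$ are close to $x_j$. So the left-hand side of~\eqref{eq:final} at $\rho\omega_j$ is $[Z':\Theta P]\,d\,u(x_j)$. These two values differ, whereas $\Psi(\rho\omega_1)=\Psi(\rho\omega_2)$.
\end{proof}

We can now prove the main theorem.

\begin{restated}{Theorem~\ref{thm:main}}
If $p>1$ and a nontrivial knot $J$ satisfies $J\leq K_{p,q}$, then $J=L_{p,q}$ for some knot $L$.
\end{restated}

\begin{proof}
In case (A), we have $\mu\in P$ and $\chi(\mu)\neq1$. This is impossible by Proposition~\ref{prop:key}. In case (B), we have $\phi(P)=p'\Z$, so Proposition~\ref{prop:key} shows that $p$ divides $p'$. In both cases (B) and (C), Proposition~\ref{prop:parameters} now shows that $J$ is a $(p,q)$-cable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
By Schubert~\cite{Schubert}, nontrivial cable knots are prime, and
\[
g(L_{p,q})=p\,g(L)+g(T_{p,q}).
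\]
If $L$ is nontrivial, then $J$ is a satellite knot, and so is not a torus knot. This proves the first assertions. For the last two, recall that $g(J)\leq g(K_{p,q})$ by~\cite{Zemke} and that $\Delta_J$ divides $\Delta_{K_{p,q}}$ by~\cite{Gilmer}. The cabling formulas for the genus and the Alexander polynomial finish the proof.
\end{proof}

\appendix

\section{Cable parameters and the Fox--Milnor condition}\label{app}

The following statement concerns ordinary concordance. Related results are proved with signatures in the appendix of~\cite{HomPark}.

\begin{proposition}\label{prop:parameters}
Let $p,p'>1$ and $q,q'>0$, with $pq=p'q'$. Suppose that $L_{p',q'}$ is concordant to $K_{p,q}$. If $p$ divides $p'$, then $(p',q')=(p,q)$. If $L$ is the unknot, then $L_{p',q'}=T_{p,q}$.
\end{proposition}

\begin{proof}
Let $\omega$ range over the $pq$th roots of unity. Put $\delta_n(\omega)=1$ if $\omega^n=1$, and $\delta_n(\omega)=0$ otherwise. The multiplicity of $\omega$ as a root of $\Delta_{T_{p,q}}$ is the value of $1+\delta_1-\delta_p-\delta_q$ at $\omega$, and likewise for $T_{p',q'}$.

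Let $m_K(x)$ be the multiplicity of $x$ as a root of $\Delta_K$. By the Fox--Milnor condition~\cite{FM} and the cabling formula,
\[
m_K(\omega^p)+m_L(\omega^{p'})+(\delta_p+\delta_q+\delta_{p'}+\delta_{q'})(\omega)\equiv0\pmod2.
\]
Let $\zeta$ be a primitive $p$th root of unity, and note that $\zeta^q\neq1$.

Suppose that $p$ divides $p'$, so that $q'$ divides $q$. Then $\delta_q+\delta_{q'}$ is invariant modulo $2$ under $\omega\mapsto\zeta\omega$. If $q'\neq q$ and $\omega$ is a primitive $q$th root of unity, this function equals $1$ at $\omega$ and $0$ at $\zeta\omega$. Hence $q'=q$ and $p'=p$.

Suppose instead that $L$ is the unknot. Then $\delta_q+\delta_{p'}+\delta_{q'}$ is invariant modulo $2$ under $\omega\mapsto\zeta\omega$. It is odd at $1$, and therefore at $\zeta$. So $p$ divides $p'$ or $q'$. Since $T_{p',q'}=T_{q',p'}$, the first case applies.
\end{proof}

\end{document}
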